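\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\def\Ai{\operatorname{Ai}}
\begin{document}
\title{Entire functions with zeros and $1$-points\\ on a prescribed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the graph of any locally Lipschitz function contains all zeros and
$1$-points of some transcendental entire function. For a pair of rays, such
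functions are obtained from anharmonic oscillators, and it follows that Edrei's
bound for the order is attained for every finite system of rays. Conversely, if the
zeros and $1$-points lie on two non-opposite rays, but not on one, then the function
has the maximal order or comes from an anharmonic oscillator.
\end{abstract}

\section{Introduction and results}
The zeros and the $1$-points of an entire function cannot be placed independently.
Two classical results of this kind are due to Biernacki~\cite[p.~533]{Bier} and
Edrei~\cite{Edrei}. All rays in this paper start at the origin.

\begin{thmx}\label{A}
Let $f$ be a transcendental entire function of finite order. If the zeros of $f$ have
only one limit direction, and so do the $1$-points, then the two directions coincide.
\end{thmx}

\begin{thmx}\label{B}
If the zeros and $1$-points of an entire function lie on finitely many rays, then its
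order is at most $\pi/\omega$. Here $\omega$ is the smallest angle between the rays,
and $\omega=2\pi$ for a single ray.
\end{thmx}

Bergweiler and Eremenko~\cite{BE1} extended Theorem~\ref{A} to zeros and $1$-points in
disjoint sectors. The underlying question, which goes back to Nevanlinna~\cite{Nev},
is which sets can contain all zeros and $1$-points of a function. Most answers are
negative, and few functions are known for which these points lie exactly on a given
curve. For a line, the real ones are described by conformal maps onto comb
domains~\cite{MO}, and the others were listed in~\cite{Edrei}. Examples with zeros on
one ray and $1$-points on two others were found among Stokes multipliers by
Bergweiler, Eremenko and Hinkkanen~\cite{BEH}; see also~\cite{Ere}, and~\cite{BE2} for
meromorphic functions. All of these rest on a symmetry.

We show that no symmetry is needed if the two values are allowed to share a curve.
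Let $\Gamma$ be a Jordan curve on the sphere passing through $\infty$. We say that a
non-constant function meromorphic in $\C$ \emph{alternates on} $\Gamma$ if all its
zeros and $1$-points are simple and lie on $\Gamma$, and if along
$\Gamma\setminus\{\infty\}$ any two zeros are separated by a $1$-point and any two
$1$-points by a zero.

\begin{theorem}\label{T1}
Let $\varphi\colon\R\to\R$ be locally Lipschitz. Then there is a transcendental entire
function which alternates on the graph $\{x+i\varphi(x)\colon x\in\R\}$. If $\varphi$
is Lipschitz on $\R$, then every such function has finite order.
\end{theorem}

There is no restriction on the growth or oscillation of $\varphi$ at infinity. We
obtain Theorem~\ref{T1} from a statement about more general curves. Call $\Gamma$
\emph{locally Lipschitz} if near each finite point it is the graph of a Lipschitz
function in suitably rotated coordinates.

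\begin{theorem}\label{T2}
Let $\Gamma$ be a locally Lipschitz Jordan curve through $\infty$. Then some
transcendental entire function alternates on $\Gamma$, or polynomials of arbitrarily
large degree do.
\end{theorem}

When the curve consists of two rays, much more can be said. For $0<\kappa<2$ put
\[
L_1=[0,\infty),\qquad L_2=e^{i\pi\kappa}L_1 .
\]
Let $0<\mu<\kappa$ and $-1\le h\le 1$, and consider the equation
\begin{equation}\label{ode}
(pu')'=\left(1-h^2-zx^{\kappa-2}\right)pu,\qquad p(x)=x^{1-\mu}e^{2hx},
\end{equation}
for $x>0$. Let $u$ be a non-zero solution for which $\sqrt{p}\,u$ decays at $+\infty$,
and let $m(z,h)=-u(0)/(pu')(0)$ be the corresponding Weyl function. Define
\begin{equation}\label{def}
f_{\kappa,\mu,h}(z)=
\frac{m(e^{-i\pi\kappa}z,-h)}{m(e^{-i\pi\kappa}z,-h)-e^{i\pi\mu}m(z,h)} .
\end{equation}

\begin{theorem}\label{T3}
The function $f_{\kappa,\mu,h}$ is entire of order $1/(2-\kappa)$, and all its zeros
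and $1$-points lie on $L_1\cup L_2$.
\end{theorem}

Taking $\kappa=2-\omega/\pi$, or $\cos\sqrt z$ in the case of one ray, we obtain the
following.

\begin{corollary}
For every finite system of rays there is an entire function of order exactly
$\pi/\omega$ all of whose zeros and $1$-points lie on this system.
\end{corollary}

The simplest extremal function of this kind is built from the Airy function.

\begin{example}\label{E1}
The function $f(z)=2\pi e^{5\pi i/6}\Ai(-z)\Ai'(-e^{2\pi i/3}z)$ has order $3/2$, and
its zeros and $1$-points lie on the rays $\arg z=0$ and $\arg z=-2\pi/3$.
\end{example}

Our last result says that, below the maximal order, the location of the zeros and
$1$-points alone forces the differential equation.

\begin{theorem}\label{T4}
Let $0<\kappa<1$. Let $f$ be a transcendental entire function whose zeros and
$1$-points all lie on $L_1\cup L_2$, but not all on one of these rays. Then either $f$
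has order $1/\kappa$, or one of $f(z)$ and $1-f(z)$ equals
$f_{\kappa,\mu,h}(\lambda z)$ for some $\mu\in(0,\kappa)$, $h\in[-1,1]$ and $\lambda>0$.
\end{theorem}

Thus for two rays forming an angle $\omega<\pi$, both of which are used, the possible
orders are precisely $\pi/\omega$ and $\pi/(2\pi-\omega)$. The larger one is attained
by $f_{2-\kappa,\mu,h}(e^{-i\pi\kappa}z)$. We do not classify the functions of the
larger order. We also do not know whether the first alternative in Theorem~\ref{T2}
always holds.

The substitution $x=t^{M+1}/(M+1)$, with $\kappa=2/(M+1)$, turns~\eqref{ode} into the
oscillator with potential $t^{2M}+\alpha t^{M-1}+\ell(\ell+1)/t^2$. That~\eqref{def}
has no poles is a form of the Wronskian relation for its spectral determinants, known
from work of Voros~\cite{Voros}, of Bazhanov, Lukyanov and Zamolodchikov~\cite{BLZ},
and of Suzuki; see~\cite{DDT}. We give a direct proof. The main task in
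Theorem~\ref{T4} is to derive Voros's exact quantization conditions, with no quantum
number missing, from the location of the zeros and $1$-points. Here the Gauss--Lucas
argument enters, as it does in~\cite{BE1}. The final comparison of two solutions is in
the spirit of Avila~\cite{Avila}. The proof of Theorem~\ref{T2} builds on the
Borsuk--Ulam proof of the Hobby--Rice theorem~\cite{HR}, which was used in~\cite{Asl}
to inscribe parallelograms in curves.

\section{Examples}\label{examples}
Throughout, $\Sigma=\{0<\arg z<\pi\kappa\}$ and $\Omega=\{\pi\kappa<\arg z<2\pi\}$.

We study~\eqref{ode} for $-\pi\le\arg x\le 0$. As $0<\mu<\kappa<2$, the coefficients of
the first order system for $(u,pu')$ are $O(|x|^{\varepsilon-1})$ near $0$, for some
$\varepsilon>0$. Hence $(u,pu')$ has a limit as $x\to0$ in this half-plane, and the
limit determines $u$. The function $U=\sqrt p\,u$ satisfies $U''=QU$, where
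\[
Q(x)=1+\frac{h(1-\mu)}{x}+\frac{\mu^2-1}{4x^2}-zx^{\kappa-2}\to1
\quad\text{as } x\to\infty .
\]
For large $X$ the equation
\[
s(x)=\int_x^\infty e^{2(x-t)}\left(s(t)^2+1-Q(t)\right)dt
\]
has a small solution on $[X,\infty)$ by the contraction principle. Setting $U'/U=s-1$
we obtain a solution such that $U$ and $U'$ decay exponentially. It is unique up to a
factor, and locally it depends holomorphically on $z$ and continuously on $h$. So
$m(z,h)$ is meromorphic in $z$, and continuous in $(z,h)$ as a map to the sphere.

\begin{lemma}\label{Lm}
$(a)$ The zeros and poles of $m(\cdot,h)$ lie on $L_1$. We have
$m(\overline z,h)=\overline{m(z,h)}$, and $0<\arg m(z,h)\le\pi-\arg z$ for $\im z>0$.

$(b)$ We have $0<m(0,h)<\infty$ for $h>-1$, while $m(z,-1)\sim -C/z$ as $z\to0$, with
$C>0$.

$(c)$ For every $z\in\C$, the points $m(z,h)$ and $e^{-i\pi\mu}m(e^{-i\pi\kappa}z,-h)$
of the sphere are distinct.
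\end{lemma}

\begin{proof}
Multiplying~\eqref{ode} by $\overline u$ and integrating, we find that
\[
-\overline{u(0)}\,(pu')(0)=J_1-zJ_2,
\]
where
\[
J_1=\int_0^\infty p\left(|u'|^2+(1-h^2)|u|^2\right)dx\ge0,\qquad
J_2=\int_0^\infty p\,x^{\kappa-2}|u|^2dx>0 .
\]
This gives $(a)$. For $z=0$ we have $J_1=0$ only if $u$ is constant and $\sqrt p$
decays, that is, if $h=-1$. In that case $u=1$ is indeed the decaying solution, so $m$
has a pole at $0$. Since $m$ maps the upper half-plane into itself, this pole is
simple with negative residue. This proves $(b)$.

The substitution $x=e^{-i\pi}t$ replaces $(z,h)$ in~\eqref{ode} by
$(e^{-i\pi\kappa}z,-h)$, and $(pu')(0)$ is $e^{i\pi\mu}$ times the corresponding
quantity for the new equation. So $e^{-i\pi\mu}m(e^{-i\pi\kappa}z,-h)$ is the value of
$-u(0)/(pu')(0)$ for the solution which decays along $\arg x=-\pi$. If $(c)$ fails,
there is therefore a solution $U\not\equiv0$ such that $U$ and $U'$ decay exponentially
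at both ends of the real axis. Since $Q$ is bounded near $\infty$, the same holds on
each line $\im x=-R$. On such a line $\int(|U'|^2+Q|U|^2)\,|dx|=0$. But $\re Q>0$ there
if $R$ is large, a contradiction.
\end{proof}

\begin{proof}[Verification of Example~\ref{E1}]
Let $\epsilon=e^{2\pi i/3}$. Both $\Ai(z)$ and $\Ai(\epsilon z)$ solve Airy's equation,
and their Wronskian is $e^{-\pi i/6}/(2\pi)$. Hence
$f(z)-1=2\pi e^{\pi i/6}\Ai'(-z)\Ai(-\epsilon z)$. It remains to recall that $\Ai$ and
$\Ai'$ have order $3/2$, and that their zeros are negative and have exponent of
convergence $3/2$.
\end{proof}

\section{Preliminary results}\label{lemmas}
We use Schottky's theorem in Hayman's form~\cite{Hay}: if $g$ is holomorphic in the
unit disk and omits $0$ and $1$, then
\begin{equation}\label{schottky}
\log|g(\zeta)|\le\left(\pi+\log^+|g(0)|\right)\frac{1+|\zeta|}{1-|\zeta|}.
\end{equation}
Part $(a)$ of the following lemma goes back to Bieberbach~\cite{Bieb}. As usual,
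$M(r,f)$ is the maximum modulus.

\begin{lemma}\label{Lgrowth}
Let $f$ be a non-constant entire function whose zeros and $1$-points lie on
$L_1\cup L_2$, and put $\rho=1/(2-\kappa)$.

$(a)$ If $\kappa<1$ and the order of $f$ is less than $1/\kappa$, then
$\log M(r,f)=O(r^\rho)$.

$(b)$ If $f$ is bounded on the bisector of $\Sigma$, then $f$ has order $\rho$.
\end{lemma}

\begin{proof}
Mapping $\Omega$ onto the disk, we see from~\eqref{schottky} that
$\log^+|f(z)|=O(|z|^\rho)$ in closed subsectors of $\Omega$. In case $(a)$ we apply the
Phragm\'en--Lindel\"of theorem to a sector slightly larger than $\Sigma$.

In case $(b)$, $f$ is bounded in closed subsectors of $\Sigma$ by~\eqref{schottky}. As
$f$ is not constant, the Phragm\'en--Lindel\"of theorem shows that its order is at least
$\rho$. The order is finite by Theorem~\ref{B}, so the same theorem applies in narrow
sectors around $L_1$ and $L_2$ and shows that the order is at most $\rho$.
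\end{proof}

In the next lemma $\Gamma$ is a locally Lipschitz Jordan curve through $\infty$, with
complementary domains $D_0$ and $D_1$, and $z_j\in D_j$ are fixed points.

\begin{lemma}\label{Llimit}
Let $f_k$ be meromorphic functions which alternate on $\Gamma$, and suppose that each
compact subset of $\C$ is free of poles of $f_k$ for large $k$.

$(a)$ If $f_k\to f$ locally uniformly in $\C$, then $f$ is constant or alternates on
$\Gamma$.

$(b)$ If $f_k(z_0)$ and $f_k(z_1)$ are bounded, then a subsequence converges locally
uniformly to an entire function.

$(c)$ If $\Gamma$ is the graph of a function which is Lipschitz on $\R$, then every
entire function alternating on $\Gamma$ has finite order.
\end{lemma}

\begin{proof}
$(a)$ Let $f$ be non-constant. By Hurwitz's theorem its zeros and $1$-points lie on
$\Gamma$. Let $a$ and $a'$ be zeros of $f$, where $a=a'$ is allowed if this zero is
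multiple. They are limits of two distinct zeros of $f_k$, between which there is a
$1$-point of $f_k$. So the closed arc from $a$ to $a'$ contains a $1$-point of $f$, and
in particular $a\ne a'$. The same applies with the two values exchanged.

$(b)$ We use an argument of Domar~\cite{Domar}. Let $u\ge0$ be subharmonic in a disk,
and suppose that
\begin{equation}\label{area}
\operatorname{area}\{u>t\}\le Ct^{-\varepsilon}\quad\text{for } t\ge1 .
\end{equation}
If $u(z)\ge t\ge2$ and $u\le2t$ in a disk centered at $z$, then by the mean value
inequality $u>t/2$ on at least a quarter of this disk. Its radius is thus
$O(t^{-\varepsilon/2})$. So there is a point where $u>2t$ at distance
$O(t^{-\varepsilon/2})$ from $z$. If $t$ is large, iteration produces a sequence
converging inside the original disk along which $u\to\infty$, which is impossible.
Hence $u$ is bounded in the concentric disk of half the radius, with a bound depending
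only on $C$, $\varepsilon$ and the radius.

By~\eqref{schottky}, the $f_k$ are uniformly bounded on each compact subset of
$D_0\cup D_1$ for large $k$. Near a given point of $\Gamma$, a point at distance $\delta$
from $\Gamma$ can be joined to a fixed compact subset of $D_0\cup D_1$ by a chain of
$O(\log(1/\delta))$ disks whose doubles do not meet $\Gamma$. Each disk changes
$1+\log^+|f_k|$ by a bounded factor. Thus
$\log^+|f_k(z)|\le C\dist(z,\Gamma)^{-C}$ there, with $C$ independent of $k$. Since the
$\delta$-neighborhood of $\Gamma$ locally has area $O(\delta)$, the functions
$\log^+|f_k|$ satisfy~\eqref{area} uniformly. Now Montel's theorem applies.

$(c)$ Let $R\ge2$ and $|z|<2$. The graphs $R^{-1}\Gamma$ have the same Lipschitz
constant. If $\dist(z,R^{-1}\Gamma)=\delta$, then $Rz$ can be joined to $z_0$ or $z_1$
by $O(\log R+\log^+(1/\delta))$ disks as above. So for some $C$ the functions
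$R^{-C}\log^+|f(Rz)|$ satisfy~\eqref{area} uniformly in $R$, and
$\log M(R,f)=O(R^C)$.
\end{proof}

We need a standard version of the Borsuk--Ulam theorem with a parameter.

\begin{lemma}\label{LBU}
Let $F\colon[0,1]\times\S^k\to\R^k$ and $\Theta\colon[0,1]\times\S^k\to\R$ be
continuous, with $F(t,-x)=-F(t,x)$. Suppose that $\Theta<0$ at all zeros of $F$ with
$t=0$, and $\Theta>0$ at all zeros of $F$ with $t=1$. Then $F$ and $\Theta$ have a
common zero.
\end{lemma}

\begin{proof}
Regard $F$ as a section of the sum of $k$ copies of the tautological line bundle over
$[0,1]\times\R P^k$. By approximation and compactness we may assume that it is smooth
and transversal to the zero section, also on the two ends. On each end the number of
zeros is odd, since this holds for the coordinate projection $\S^k\to\R^k$. Hence the
zero set, a compact one-dimensional manifold, contains an arc joining the two ends. On
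a lift of this arc $\Theta$ changes sign.
\end{proof}

For $x=(x_0,\dots,x_{2n})\in\S^{2n}$ put $t_0=0$ and $t_{j+1}=t_j+x_j^2$. For a
continuous function $\phi$ on $[0,1]$ let
\[
\Lambda_x(\phi)=\sum_{j=0}^{2n}\sgn(x_j)\left(\phi(t_{j+1})-\phi(t_j)\right).
\]
This is continuous in $(x,\phi)$ and odd in $x$.

\begin{lemma}\label{Lpoly}
Let $\zeta\colon[0,1]\to\C$ parametrize a Jordan curve surrounding $0$, and let
$\log\zeta$ be a continuous branch on $[0,1]$. Suppose that
\begin{equation}\label{moments}
\Lambda_x(\log\zeta)=\Lambda_x(\zeta)=\dots=\Lambda_x(\zeta^{n-1})=0 .
\end{equation}
Then there is a polynomial $P$ of degree $n$ with $P(0)=1/2$ whose zeros and $1$-points
are simple, lie on the curve and interlace. For $s$ outside the curve,
\begin{equation}\label{expV}
1-\frac1{P(s)}=\exp\left(\frac12\Lambda_x\left(\log\left(1-\frac{\zeta}{s}\right)\right)\right).
\end{equation}
\end{lemma}

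\begin{proof}
Let $E$ be the union of the intervals $[t_j,t_{j+1}]$ with $x_j>0$. The total increment
of $\phi$ over $E$ is $(\Lambda_x(\phi)+\phi(1)-\phi(0))/2$. For $\log\zeta$ it equals
$\pm\pi i$, so $\zeta(E)$ is neither empty nor the whole curve. A cyclic sequence of at
most $2n+1$ signs has at most $2n$ sign changes. Hence $\zeta(E)$ consists of $k$
disjoint arcs, with $1\le k\le n$. Let $a_j$ and $b_j$ be their initial and terminal
points. These $2k$ points are distinct, and by~\eqref{moments}
\[
\prod_{j=1}^k\frac{b_j}{a_j}=-1,\qquad
\sum_{j=1}^k a_j^l=\sum_{j=1}^k b_j^l\quad\text{for } 1\le l\le n-1 .
\]
Put $A(s)=\prod(s-a_j)$ and $B(s)=\prod(s-b_j)$. If $k<n$, Newton's identities give
$A=B$, which is false. So $k=n$, and the same identities show that $A-B$ is constant.
Since $B(0)=-A(0)$, the polynomial $P=A/(A-B)$ has the required properties. Both sides
of~\eqref{expV} equal $B(s)/A(s)$, because $\log(1-\zeta/s)$ has the same value at $0$
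and at~$1$.
\end{proof}

By the Borsuk--Ulam theorem, \eqref{moments} always has a solution. So every Jordan
curve in the plane contains all zeros and $1$-points of a polynomial of any given
degree.

\section{Proofs of the Theorems}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{T2}]
Assume that all polynomials alternating on $\Gamma$ have degree at most $d$. Let
$D_j$ and $z_j$ be as in Lemma~\ref{Llimit}. The polynomials $P$ of degree at most $d$
which satisfy $P(z_0)=1/2$ and omit $0$ and $1$ in $D_0$ are uniformly bounded near
$z_0$, by~\eqref{schottky}. Hence there is a constant $M$ such that $|P(z_1)|<M$ for
all of them. Choose $\delta\in(0,1)$ with $e^\delta-1<1/(M+1)$.

Let $\gamma\colon[0,1]\to\Gamma$ be a parametrization with
$\gamma(0)=\gamma(1)=\infty$. For $w\in D_1$ put
\[
T_w(z)=\frac{z-z_0}{z-w},\qquad \zeta_w=T_w\circ\gamma .
\]
Then $\zeta_w$ is a Jordan curve in the plane which surrounds $0$, has exterior
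$T_w(D_1)$, and depends continuously on $w$. Fix $n\ge1$. For $x\in\S^{2n}$ and
$z\in D_1$ define
\begin{align*}
F(w,x)&=\left(\Lambda_x(\log\zeta_w),\Lambda_x(\zeta_w),\dots,
\Lambda_x(\zeta_w^{n-1})\right)\in\C^n,\\
V_{w,x}(z)&=\frac12\Lambda_x\left(\log\left(1-\frac{z-w}{z-z_0}\,\zeta_w\right)\right).
\end{align*}
Both are continuous in all variables. The function $V_{w,x}$ is holomorphic in $D_1$,
and $V_{w,x}(w)=0$. If $F(w,x)=0$, let $P$ be given by Lemma~\ref{Lpoly} and put
$f_{w,x}=P\circ T_w$. This rational function alternates on $\Gamma$, its only pole is
at $w$ and has order $n$, and
\begin{equation}\label{fV}
f_{w,x}(z_0)=\frac12,\qquad 1-\frac1{f_{w,x}}=e^{V_{w,x}}\quad\text{in } D_1 .
\end{equation}

Let $w$ run along a fixed path in $D_1$ from $z_1$ to $\infty$. For $w=z_1$ we have
$V_{w,x}(z_1)=0$. We claim that if $w$ is far enough along the path, then
$|V_{w,x}(z_1)|>\delta$ at all zeros of $F(w,\cdot)$. Indeed,
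$f_{w,x}(z)(1-z/w)^n$ is a polynomial of degree at most $n$, and it is uniformly
bounded near $z_0$ as $w\to\infty$, by~\eqref{schottky}. So every sequence of such
functions $f_{w,x}$ with $w\to\infty$ has a subsequence converging locally uniformly to
a polynomial. By Lemma~\ref{Llimit}$(a)$ the limit is constant or alternates on
$\Gamma$, so its modulus at $z_1$ is less than $M$. Thus $|f_{w,x}(z_1)|<M$ for large
$w$, and the claim follows from~\eqref{fV} and the choice of $\delta$.

We now apply Lemma~\ref{LBU} with $\Theta=|V_{w,x}(z_1)|-\delta$. For each $n$ it
yields a point $w_n$ on the path and functions $f_n$ and $V_n$ as in~\eqref{fV}, with
\[
|V_n(z_1)|=\delta .
\]

We show that $w_n\to\infty$. Otherwise a subsequence of $(w_n)$ converges in $D_1$.
Since $w_n$ is the only pole of $f_n$, the function $V_n$ omits $\pm2\pi i$ in $D_1$,
and it has a zero of order $n$ at $w_n$. By Montel's theorem, $V_n\to0$ locally
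uniformly along this subsequence. This contradicts $|V_n(z_1)|=\delta$.

By~\eqref{fV}, the sequence $f_n(z_1)$ is bounded and $|f_n(z_1)|>M+1$. By
Lemma~\ref{Llimit}$(b)$, a subsequence of $(f_n)$ converges to an entire function $f$.
We have $f(z_0)=1/2$ and $|f(z_1)|\ge M+1$. So $f$ is non-constant, and hence alternates
on $\Gamma$. By the choice of $M$ it is not a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For a polynomial of degree at least $2$, the sum of the zeros equals the sum of the
$1$-points. This is impossible if the real parts of these points strictly interlace.
So the second alternative of Theorem~\ref{T2} does not occur for a graph. The
assertion about the order is Lemma~\ref{Llimit}$(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We have $f_{\kappa,\mu,h}=1/(1-y)$, where
\begin{equation}\label{ymodel}
y(z)=e^{i\pi\mu}\frac{m(z,h)}{m(e^{-i\pi\kappa}z,-h)} .
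\end{equation}
By Lemma~\ref{Lm}$(c)$, the numerator and denominator have no common zeros or poles,
and $y$ omits $1$. So $f_{\kappa,\mu,h}$ is entire. Its zeros and $1$-points are the
poles and zeros of $y$, and they lie on $L_1\cup L_2$ by Lemma~\ref{Lm}$(a)$. The
function $m(\cdot,h)$ has a zero or a pole, since an entire function mapping both the
upper and the lower half-plane into itself is linear. Hence $y$ is non-constant.

On the bisector of $\Sigma$, Lemma~\ref{Lm}$(a)$ gives
\[
0<\pi\mu\le\arg y\le2\pi-\pi(\kappa-\mu)<2\pi .
\]
So $f_{\kappa,\mu,h}$ is bounded there, and Lemma~\ref{Lgrowth}$(b)$ gives the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Put $\omega=\pi\kappa$ and $\rho=1/(2-\kappa)<1$. By Theorem~\ref{B} we may assume that
the order of $f$ is less than $1/\kappa$. Then $\log M(r,f)=O(r^\rho)$ by
Lemma~\ref{Lgrowth}$(a)$. So $f$ and $f-1$ have genus $0$, and both have infinitely
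many zeros. We denote these by $a$ and $b$, respectively, and put $y=1-1/f$.

\medskip\noindent
\emph{Step 1: normalization.}
Each $L_j\setminus\{0\}$ contains both a zero and a $1$-point. By symmetry it suffices
to exclude that $L_2\setminus\{0\}$ contains no zero. In that case $f$ is a constant
multiple of a real entire function. By Theorem~\ref{A} it has a positive $1$-point, so
$f$ is real. Its $1$-points are then symmetric with respect to $\R$, so they all lie on
$L_1$, contrary to the hypothesis.

We have
\begin{equation}\label{GL}
y(z)=\frac{f'(z)/f(z)}{f'(z)/(f(z)-1)}=\frac{\sum_a 1/(z-a)}{\sum_b 1/(z-b)} .
\end{equation}
The sector $\overline\Sigma$ is convex. So for $z\in\Omega$ all terms of the two sums
lie in one open half-plane whose boundary passes through $0$. Hence $y$ omits
$(-\infty,0]$ in $\Omega$. Equivalently, $f$ omits $[0,1]$ there.

If $f(0)\notin\{0,1\}$, then $\sum1/a$ and $\sum1/b$ have arguments in $(-\omega,0)$, so
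$|\arg y(0)|<\omega$. If $f(0)=0$, then $f'(0)=\sum1/b$. Replacing $f$ by $1-f$ if
necessary, we may thus assume that one of the following holds:
\begin{enumerate}
\item[(i)] $f(0)\notin\{0,1\}$ and $\arg y(0)=\pi\mu$, with $0\le\mu<\kappa$;
\item[(ii)] $f(0)=0$, $f'(0)\ne0$ and $\arg f'(0)=-\pi\mu$, with $0<\mu<\kappa$.
\end{enumerate}
Put $\nu=0$ in case (i) and $\nu=1$ in case (ii).

\medskip\noindent
\emph{Step 2: an estimate for $y$.} We show that
\begin{equation}\label{L1}
\int_0^{2\pi}\bigl|\log|y(re^{i\theta})|\bigr|\,d\theta=O(1)\quad\text{as } r\to\infty .
\end{equation}
In $\Omega$ the principal branch $v=\log y$ satisfies $|\im v|<\pi$, so
$|v'(z)|\le4/\dist(z,\partial\Omega)$. On the bisector of $\Omega$ each factor $1-z/a$
has modulus at least $1$ and tends to $\infty$. Thus $f\to\infty$ and $v\to0$ there.
Integrating $v'$ along circles we obtain
\begin{equation}\label{vbound}
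|v(z)|\le C+C\log\frac{|z|}{\dist(z,\partial\Omega)}\quad\text{for } z\in\Omega,\ |z|\ge1 .
\end{equation}

Let $\sigma_j$ be the reflection in the line containing $L_j$. Then
$\sigma_j(\Sigma)\subset\Omega$. Consider
\[
H(z)=\log|y(z)|-\log|y(\sigma_1z)|-\log|y(\sigma_2z)| .
\]
Write $y=c_0z^{-\nu}y_1y_2$, where $y_j$ is the quotient of the canonical products
formed with the zeros and poles of $y$ on $L_j\setminus\{0\}$. As
$|y_j\circ\sigma_j|=|y_j|$, we have
\[
H(z)=-\log|c_0z^{-\nu}|-\log|y_2(\sigma_1z)|-\log|y_1(\sigma_2z)| .
\]
The sector $\sigma_1(\overline\Sigma)$ meets $L_2$ only at $0$, and likewise
$\sigma_2(\overline\Sigma)$ and $L_1$. So $H$ is harmonic near
$\overline\Sigma\setminus\{0\}$, and $H(z)=O(|z|)$ there as $z\to\infty$. On $L_1$ we have
$H=-\log|y\circ\sigma_2|$, which is bounded for $|z|\ge1$ by~\eqref{vbound}. The same
holds on $L_2$. Since $\omega<\pi$, the Phragm\'en--Lindel\"of theorem shows that $H$ is
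bounded in $\Sigma\cap\{|z|\ge1\}$. Together with~\eqref{vbound} this gives~\eqref{L1}.

\medskip\noindent
\emph{Step 3: the quantization conditions.}
The function $\vartheta(t)=\arg(1-te^{-i\omega})$ increases from $0$ to $\pi-\omega$ on
$(0,\infty)$, with
\[
\vartheta'(t)=\frac{\sin\omega}{1-2t\cos\omega+t^2}.
\]
Define
\[
K\phi(r)=\frac1\pi\int_0^\infty\phi(r/t)\,\vartheta'(t)\,dt .
\]
If $n$ is the counting function of a sequence of positive numbers $r_k$, then
$\pi Kn(r)=\sum_k\vartheta(r/r_k)$. Let $n_j(r)$ and $n_j^*(r)$ count the zeros and the
$1$-points on $L_j$ with modulus in $(0,r]$, with multiplicity. Let $N$ be the sum of
these four functions. The product formulas for $f$ and $f-1$ show that
\begin{align*}
f(r)&\in e^{i\pi\alpha_1(r)}\R,& f(r)-1&\in e^{i\pi\beta_1(r)}\R,\\
f(re^{i\omega})&\in e^{-i\pi\alpha_2(r)}\R,& f(re^{i\omega})-1&\in e^{-i\pi\beta_2(r)}\R,
\end{align*}
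where
\[
\alpha_j=\alpha_j(0)+Kn_{3-j},\qquad \beta_j=\beta_j(0)+Kn^*_{3-j}.
\]
By Step 1, these four phases have positive derivatives. We choose their initial values
in $[0,1)$. These values depend only on $f(0)$ in case (i), and only on $\mu$ in case
(ii). Let $s(r)$ be the sum of the fractional parts of the four phases. In case (i) we
have $s(0)=2$ if $\mu>0$, since $f(0)$ is then not real, and $s(0)=0$ if $\mu=0$. In
case (ii) the initial values are $\alpha_1(0)=1-\mu$, $\alpha_2(0)=1+\mu-\kappa$ and
$\beta_j(0)=0$. Thus
\begin{equation}\label{s0}
\nu\kappa+s(0)=\begin{cases}2&\text{if }\mu>0,\\0&\text{if }\mu=0.\end{cases}
\end{equation}

On $L_1$ write $f=Re^{i\pi\alpha_1}$ and $f-1=R^*e^{i\pi\beta_1}$. The functions $R$ and
$R^*$ are real analytic, have no common zeros, and satisfy
$R\sin\pi\alpha_1=R^*\sin\pi\beta_1$. So
\[
\frac{\sin\pi\alpha_1}{R^*}=\frac{\sin\pi\beta_1}{R}
\]
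is real analytic on $(0,\infty)$. Let $\eta_1(r)$ be the number of its zeros in $(0,r]$,
and define $\eta_2$ in the same way on $L_2$. The sines have only simple zeros. Hence
the zeros and $1$-points of $f$ are simple, and
\begin{equation}\label{floor}
\lfloor\alpha_j\rfloor=n_j^*+\eta_j,\qquad\lfloor\beta_j\rfloor=n_j+\eta_j .
\end{equation}
Adding these equations we obtain, with $\eta=\eta_1+\eta_2$,
\begin{equation}\label{NKN}
N-KN=s(0)-s-2\eta .
\end{equation}

We claim that $\eta\equiv0$ and $\mu>0$. Consider
\[
I(r)=\int_0^\omega\log\left|f(re^{i\theta})\left(f(re^{i\theta})-1\right)\right|d\theta .
\]
By the Cauchy--Riemann equations, a factor $1-z/a$ or $1-z/b$ whose zero has modulus
$t$ contributes $-\vartheta(r/t)$ to $rI'(r)$ if $r<t$, and $\pi-\vartheta(r/t)$ if
$r>t$. The factor $z^\nu$ contributes $\nu\omega$. So by~\eqref{NKN},
\begin{equation}\label{Iprime}
\frac r\pi I'(r)=\nu\kappa+s(0)-s(r)-2\eta(r).
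\end{equation}
On the other hand, the function $\ell=\log\max\{|f|,|f-1|\}$ satisfies
\begin{equation}\label{ell}
\log|f(f-1)|=2\ell-\bigl|\log|y|\bigr|,\qquad \ell\ge-\log2 .
\end{equation}
Hence $I$ is bounded below, by~\eqref{L1}. If the claim is false, then
$rI'(r)\le-\pi s(r)$ for large $r$, by~\eqref{s0} and~\eqref{Iprime}. It follows that
\begin{equation}\label{conv}
\int_1^\infty s(r)\,\frac{dr}r<\infty .
\end{equation}

But at least one of the four phases is unbounded. Write it as $g(\log r)$. Since
$t\vartheta'(t)$ has bounded logarithmic derivative with respect to $\log t$, we have
$|g''|\le Cg'$. Let $g(x_0)\in\frac12+\Z$. At least half of the interval
$[g(x_0),g(x_0+1)]$ consists of numbers with fractional part at least $1/2$, and $g'$
varies on $[x_0,x_0+1]$ by a factor of at most $e^C$. So the integral of the fractional
part of $g$ over $[x_0,x_0+1]$ is at least $e^{-C}/4$. As $x_0$ can be arbitrarily
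large, this contradicts~\eqref{conv}, and the claim is proved.

Let $a_{j,1}<a_{j,2}<\dots$ and $b_{j,1}<b_{j,2}<\dots$ be the moduli of the zeros and
of the $1$-points on $L_j\setminus\{0\}$. Now~\eqref{floor} says that
\begin{equation}\label{quant}
\alpha_j(0)+\frac1\pi\sum_l\vartheta\!\left(\frac{b_{j,k}}{a_{3-j,l}}\right)=k,\qquad
\beta_j(0)+\frac1\pi\sum_l\vartheta\!\left(\frac{a_{j,k}}{b_{3-j,l}}\right)=k .
\end{equation}
Moreover, $I(r)=O(\log r)$ by~\eqref{Iprime}, and $N\le KN+2$ by~\eqref{NKN}.

\medskip\noindent
\emph{Step 4: asymptotics.} We show that there exists $c>0$ such that
\begin{equation}\label{asy}
n_j(r)\sim n_j^*(r)\sim\frac{c}{2\pi}r^\rho\quad\text{for } j=1,2 .
\end{equation}
Put $u_0(re^{i\theta})=r^\rho\sin\rho(\theta-\omega)$ in $\Omega$ and $u_0=0$ in
$\overline\Sigma$. Let $G$ be the Green function of the complement of $[0,1]$ with pole
at $\infty$. By Step~1, $G\circ f$ is positive and harmonic in $\Omega$, and it differs
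from $\ell$ by a bounded function. The Herglotz representation in a half-plane shows
that $R^{-\rho}\ell(Rz)\to cu_0(z)$ locally uniformly in $\Omega$ as $R\to\infty$, for
some $c\ge0$. In $\Sigma$ we have $\int_0^\omega|\ell(re^{i\theta})|\,d\theta=O(\log r)$,
by~\eqref{L1}, \eqref{ell} and the bound for $I$.

Both $\log|f|$ and $\log|f-1|$ differ from $\ell$ by at most $|\log|y||$. So
by~\eqref{L1} the subharmonic functions
\[
R^{-\rho}\log|f(Rz)|\quad\text{and}\quad R^{-\rho}\log|f(Rz)-1|
\]
tend to $cu_0$ in $L^1_{\rm loc}(\Sigma\cup\Omega)$. They are locally uniformly bounded
above in $\C$, so they converge in $L^1_{\rm loc}(\C)$; see~\cite[Theorem~4.1.9]{Hor}.
Hence their Riesz measures converge. The Riesz measure of $u_0$ is
$d(r^\rho)/(2\pi)$ on each of the two rays. This gives~\eqref{asy}, provided that
$c\ne0$.

A standard integral shows that $K1=1-\kappa$ and
\[
Kr^\rho=\frac{\sin\rho(\pi-\omega)}{\sin\pi\rho}\,r^\rho=r^\rho .
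\]
If $c=0$, then $A_\varepsilon=\sup_r(N(r)-\varepsilon r^\rho)$ is finite for every
$\varepsilon>0$. The inequality $N\le KN+2$ gives
$A_\varepsilon\le(1-\kappa)A_\varepsilon+2$. Letting $\varepsilon\to0$ we obtain
$N\le2/\kappa$, which is impossible. So $c>0$.

\medskip\noindent
\emph{Step 5: comparison with the oscillator.}
We know now that $0<\mu<\kappa$. By Lemma~\ref{Lm}$(b)$ and continuity,
$m(0,h)/m(0,-h)$ takes every positive value for $-1<h<1$. In case (i),
\eqref{ymodel} therefore shows that $h$ can be chosen so that
$f_{\kappa,\mu,h}(0)=f(0)$. In case (ii) we take $h=-1$. Then
$f_{\kappa,\mu,h}(z)\sim C'e^{-i\pi\mu}z$ as $z\to0$, with $C'>0$.

Put $\tilde f(z)=f_{\kappa,\mu,h}(\lambda z)$. By Theorem~\ref{T3} this function has
order $\rho\in(1/2,1)$. By Theorem~\ref{B} its zeros and $1$-points do not all lie on
one ray. So Steps 1--4 apply to $\tilde f$. The corresponding moduli $\tilde a_{j,k}$
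and $\tilde b_{j,k}$ satisfy~\eqref{quant} with the same constants $\alpha_j(0)$ and
$\beta_j(0)$. We choose $\lambda$ so that $c$ is the same as well. Then
\[
\frac{\tilde a_{j,k}}{a_{j,k}}\to1\quad\text{and}\quad
\frac{\tilde b_{j,k}}{b_{j,k}}\to1\quad\text{as } k\to\infty .
\]

Suppose that the supremum $q$ of all these ratios exceeds $1$. Then it is attained, say
$\tilde b_{1,k}=qb_{1,k}$; the other three cases are treated in the same way. We obtain
\[
\frac{\tilde b_{1,k}}{\tilde a_{2,l}}\ge\frac{b_{1,k}}{a_{2,l}}
\]
for all $l$, with strict inequality for large $l$. Since $\vartheta$ is strictly
increasing, this contradicts~\eqref{quant}. So all ratios are at most $1$. Exchanging
$f$ and $\tilde f$, we see that they all equal $1$. Thus $f$ and $\tilde f$ are
functions of genus $0$ with the same zeros and a common $1$-point. Hence $f=\tilde f$.
\end{proof}

\begin{thebibliography}{99}
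\bibitem{Asl} J. Aslam, S. Chen, F. Frick, S. Saloff-Coste, L. Setiabrata and
H. Thomas, Splitting loops and necklaces: variants of the square peg problem.
arXiv:1806.02484.
\bibitem{Avila} A. Avila, Convergence of an exact quantization scheme.
Comm. Math. Phys. 249 (2004), 305--318.
\bibitem{BLZ} V. Bazhanov, S. Lukyanov and A. Zamolodchikov, Spectral determinants for
Schr\"odinger equation and $Q$-operators of conformal field theory.
arXiv:hep-th/9812247.
\bibitem{BE1} W. Bergweiler and A. Eremenko, Entire functions with separated zeros and
$1$-points. arXiv:2002.00376.
\bibitem{BE2} W. Bergweiler and A. Eremenko, Meromorphic functions with three radially
distributed values. Comput. Methods Funct. Theory 21 (2021), 671--696.
\bibitem{BEH} W. Bergweiler, A. Eremenko and A. Hinkkanen, Entire functions with two
radially distributed values. Math. Proc. Cambridge Philos. Soc. 165 (2018), 93--108.
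\bibitem{Bieb} L. Bieberbach, \"Uber eine Vertiefung des Picardschen Satzes bei ganzen
Funktionen endlicher Ordnung. Math. Z. 3 (1919), 175--190.
\bibitem{Bier} M. Biernacki, Sur la th\'eorie des fonctions enti\`eres.
Bull. Int. Acad. Polon. Sci. Lett. S\'er. A (1929), 529--590.
\bibitem{Domar} Y. Domar, On the existence of a largest subharmonic minorant of a given
function. Ark. Mat. 3 (1957), 429--440.
\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences, Bethe Ansatz
equations, and reality properties in PT-symmetric quantum mechanics.
arXiv:hep-th/0103051.
\bibitem{Edrei} A. Edrei, Meromorphic functions with three radially distributed values.
Trans. Amer. Math. Soc. 78 (1955), 276--293.
\bibitem{Ere} A. Eremenko, Entire functions, PT-symmetry and Voros's quantization
scheme. arXiv:1510.02504.
\bibitem{Hay} W. K. Hayman, Some remarks on Schottky's theorem.
Proc. Cambridge Philos. Soc. 43 (1947), 442--454.
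\bibitem{HR} C. R. Hobby and J. R. Rice, A moment problem in $L_1$ approximation.
Proc. Amer. Math. Soc. 16 (1965), 665--670.
\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I.
2nd ed., Springer, Berlin, 1990.
\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, A characterization of the spectrum
of the Hill operator. Mat. Sb. 97 (1975), 540--606.
\bibitem{Nev} R. Nevanlinna, \"Uber die Konstruktion von meromorphen Funktionen mit
gegebenen Wertzuordnungen. In: Festschrift zur Ged\"achtnisfeier f\"ur Karl
Weierstra{\ss}, Westdeutscher Verlag, 1966, 579--582.
\bibitem{Voros} A. Voros, Exact resolution method for general 1D polynomial
Schr\"odinger equation. arXiv:math-ph/9903045.
\end{thebibliography}
\end{document}
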